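\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[The strong Hausdorff-Young inequality]{A short proof of the strong Hausdorff-Young inequality on compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Youn's strong Hausdorff-Young inequality for the twisted Fourier transforms $\mathcal{F}^{(x)}_p$ on an arbitrary compact quantum group, including its conditional form for all real $x$. In suitable coordinates, the range $1\leq p\leq 2$, $0\leq x\leq 1$ is a triangle, whose vertices express the Plancherel identity and the unitarity of a representation and of its conjugate. The inequality follows by applying the three lines theorem to one scalar function. We also give a direct proof that the range $0\leq x\leq 1$ is optimal in the non-Kac case under sub-exponential growth.
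\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff-Young inequality was carried over to unimodular groups by Kunze \cite{Kun58}, and to locally compact quantum groups by Cooney \cite{Coo10} and Caspers \cite{Cas13}. On a compact quantum group $\g$ of {\it non-Kac} type, the Fourier coefficients need not commute with the modular matrices $Q=(Q_{\alpha})_{\alpha\in\Irr(\g)}$, and this leaves room for a better inequality. Youn \cite{You25} introduced the {\it twisted Fourier transforms}
\begin{equation}\label{eq-twisted}
\mathcal{F}^{(x)}_p(f)=Q^{-(\frac1p-\frac12)x}\,\widehat{f}\,Q^{(\frac1p-\frac12)x}
\end{equation}
and proved the {\it strong Hausdorff-Young inequality}
\begin{equation}\label{eq-strong}
\sup_{0\leq x\leq 1}\norm{\mathcal{F}^{(x)}_p(f)}_{\ell^{p'}(\widehat{\g})}\leq \norm{f}_{L^p(\g)},\qquad 1\leq p\leq 2,\quad \tfrac1p+\tfrac1{p'}=1.
\end{equation}
The full statement \cite[Theorem 3.6]{You25} also says that, for any real $x$, a bound $K$ at $p=1$ yields the bound $K^{\frac2p-1}$ for $1\leq p\leq 2$. Wu and Yang \cite{WY26} have since extended these transforms and their Hausdorff-Young inequality to locally compact quantum groups, working with spatial $L^p$-spaces and analytic cores.

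The proof in \cite{You25} has two stages. The first settles $p=1$ by an abstract Stein interpolation theorem \cite{Voi92}. The second interpolates the fixed map $\mathcal{F}^{(x)}_1$ between $L^1(\g)$ and $L^2(\g)$, after renorming the target so as to undo the twist at $p=2$. One must then identify the interpolation spaces of weighted Schatten classes, of their vector-valued sums, and of the couple $(L^1(\g),L^2(\g))$.

In Section \ref{sec-main}, we prove the full statement (Theorem \ref{thm-main}) without these identifications and without any interpolation theorem for operators. The standard Hausdorff-Young inequality is not assumed. The idea is to merge the twist, the quantum dimensions $d_\alpha$ and the weights in the $\ell^{p'}$-norm into powers of the single matrix $\rho=\bigoplus_{\alpha}d_{\alpha}Q_{\alpha}$. Then \eqref{eq-strong} becomes an estimate for an ordinary Schatten norm,
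\begin{equation}\label{eq-triangle}
\norm{\rho^{-\frac a2}\,\widehat{f}\,\rho^{\frac{1-b}{2}}}_{p'}\leq\norm{f}_{L^p(\g)},\qquad \frac1p=\frac{1+a+b}{2},
\end{equation}
on the triangle $a,b\geq 0$, $a+b\leq 1$. At the vertices it holds for the following reasons.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$(a,b)$ & $(0,0)$ & $(0,1)$ & $(1,0)$\\
\hline
$p$ & $2$ & $1$ & $1$\\
\hline
reason & Plancherel identity & $u^{\alpha}$ is unitary & its conjugate $\overline{u}^{\alpha}$ is unitary\\
\hline
\end{tabular}
\end{center}

\noindent Imaginary parts of $a$ and $b$ contribute only unitary factors, so the three lines theorem fills in the triangle.

In Section \ref{sec-optimality}, we use the same coordinates to show that the range $0\leq x\leq 1$ is optimal for non-Kac $\g$ whose dual has sub-exponential growth (Theorem \ref{thm-optimal}). In \cite[Theorem 5.2]{You25}, this is reached through duality and a twisted rapid decay inequality. Neither is needed for that conclusion.

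The theorems themselves, and the estimate at the vertex $(1,0)$, are due to Youn. Obtaining convexity from a scalar analytic function is Thorin's method \cite{Tho48}, and letting the operator vary analytically is Stein's idea \cite{Ste56}. Beigi \cite{Bei13} gave a similar direct treatment of weighted Schatten norms. Our contribution is the formulation \eqref{eq-triangle}, in which one such function handles both parameters.

\section{Preliminaries}

\subsection{Compact quantum groups}

We keep the conventions of \cite{You25}, and refer to \cite{Wor87} and \cite[Chapter 1]{NT13} for the facts in this subsection. Let $\g$ be a compact quantum group with von Neumann algebra $L^{\infty}(\g)$ and Haar state $h$. For each $\alpha\in\Irr(\g)$, fix an irreducible unitary representation $u^{\alpha}=(u^{\alpha}_{ij})\in M_{n_{\alpha}}(L^{\infty}(\g))$ in the class $\alpha$. The span of all the $u^\alpha_{ij}$ is denoted by $\Pol(\g)$.

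In a suitable basis, there is a positive invertible matrix $Q_{\alpha}=\operatorname{diag}(q_1,\dots,q_{n_{\alpha}})$ with $\Tr(Q_{\alpha})=\Tr(Q_{\alpha}^{-1})=:d_{\alpha}$ for which
\begin{equation}\label{eq-conjugate}
\overline{u}^{\alpha}=\left(q_i^{\frac12}\,(u^{\alpha}_{ij})^*\,q_j^{-\frac12}\right)_{i,j}
\end{equation}
is unitary. By Schur orthogonality, the elements
\begin{equation}\label{eq-Schur}
(d_{\alpha}q_i)^{\frac12}\,u^{\alpha}_{ij},\qquad \alpha\in\Irr(\g),\quad 1\leq i,j\leq n_{\alpha},
\end{equation}
are orthonormal for the inner product $h(g^*f)$. One says that $\g$ is of {\it Kac type} if every $Q_{\alpha}$ is the identity.

\subsection{Noncommutative $L^p$-spaces}

We regard $L^{\infty}(\g)$ as a dense subspace of its predual $L^1(\g)$ through $f\mapsto h(\,\cdot\,f)$. Let $S=\{z\in\Comp:0<\Real z<1\}$. Let $\mathcal{A}$ be the space of bounded continuous functions $F:\overline{S}\to L^1(\g)$, analytic on $S$, such that $s\mapsto F(is)$ lies in $C_0(\re,L^{\infty}(\g))$ and $s\mapsto F(1+is)$ lies in $C_0(\re,L^1(\g))$. Write $\norm{F}_{\mathcal{A}}$ for the larger of the two supremum norms. By definition, $L^p(\g)=(L^{\infty}(\g),L^1(\g))_{1/p}$ is the space of values $F(\frac1p)$, with
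\begin{equation}\label{eq-Lp}
\norm{f}_{L^p(\g)}=\inf\left\{\norm{F}_{\mathcal{A}}: F\in\mathcal{A},\ F(\tfrac1p)=f\right\}.
\end{equation}
For $p=1$, this gives back the predual with its own norm \cite[Theorem 4.2.2]{BL76}. Since vertical translations are isometries of $\mathcal{A}$, we have
\begin{equation}\label{eq-translate}
\norm{F(z)}_{L^p(\g)}\leq\norm{F}_{\mathcal{A}}\qquad\text{whenever }\Real z=\tfrac1p.
\end{equation}
For $f\in L^{\infty}(\g)$, the norm $\norm{f}_{L^p(\g)}$ is nondecreasing in $p$, and $\norm{f}_{L^2(\g)}^2=h(f^*f)$ \cite{Kos84}.

We will use Hadamard's {\it three lines theorem}: if $g:\overline{S}\to\Comp$ is bounded, continuous and analytic on $S$, and $|g|\leq M_j$ on the line $\Real z=j$ for $j=0,1$, then $|g(t)|\leq M_0^{1-t}M_1^t$ for $0\leq t\leq 1$.

The Schatten $r$-norm of a matrix $A$ is written $\norm{A}_r$, and $\norm{A}=\norm{A}_{\infty}$. If $A\neq0$ and $1\leq p\leq 2$, there are orthonormal families $(\xi_k)$, $(\eta_k)$ and numbers $m_k>0$ such that
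\begin{equation}\label{eq-SVD}
\norm{A}_{p'}=\sum_k m_k^{\frac1p}\la A\xi_k,\eta_k\ra,\qquad \sum_k m_k=1.
\end{equation}
Indeed, take singular vectors $A\xi_k=s_k\eta_k$ for the nonzero singular values, and put $m_k=(s_k/\norm{A}_{p'})^{p'}$. If $p=1$, keep only one term, with $s_k=\norm{A}$ and $m_k=1$.

\subsection{Fourier transform}

The {\it Fourier coefficients} of $f\in L^1(\g)$ are the matrices
\begin{equation}
\widehat{f}(\alpha)=(\id\otimes f)((u^{\alpha})^*),\qquad\text{that is,}\qquad \widehat{f}(\alpha)_{ji}=f((u^{\alpha}_{ij})^*).
\end{equation}
Formula \eqref{eq-twisted} is read blockwise, so it makes sense for every $f\in L^p(\g)\subseteq L^1(\g)$. For a family of matrices $A(\alpha)\in M_{n_{\alpha}}(\Comp)$, one sets
\begin{equation}\label{eq-lp}
\norm{A}_{\ell^r(\widehat{\g})}=\Bigl(\sum_{\alpha}d_{\alpha}\bigl\Vert A(\alpha)Q_{\alpha}^{\frac1r}\bigr\Vert_r^r\Bigr)^{\frac1r},\qquad
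\norm{A}_{\ell^{\infty}(\widehat{\g})}=\sup_{\alpha}\norm{A(\alpha)}.
\end{equation}
Expansion in the orthonormal basis \eqref{eq-Schur} gives the {\it Plancherel identity} $\Vert\widehat{f}\Vert_{\ell^2(\widehat{\g})}=\norm{f}_{L^2(\g)}$ for $f\in L^2(\g)$; see \cite{Wan17}.

\section{The strong Hausdorff-Young inequality}\label{sec-main}

Throughout this section, $\g$ is an arbitrary compact quantum group. For $x\in\re$ and $K>0$, consider the condition
\begin{equation}\label{eq-hyp}
\norm{Q^{-\frac x2}\widehat{\varphi}\,Q^{\frac x2}}_{\ell^{\infty}(\widehat{\g})}\leq K\norm{\varphi}_{L^1(\g)},\qquad\varphi\in L^1(\g).
\end{equation}
We first check the two vertices with $p=1$, by the argument of \cite{You25}.

\begin{lemma}\label{lem-vertices}
Condition \eqref{eq-hyp} holds with $K=1$ for $x=0$ and for $x=1$.
\end{lemma}

\begin{proof}
If $V\in M_n(L^{\infty}(\g))$ is unitary and $\xi,\eta\in\Comp^n$ are unit vectors, then
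\[
|\la(\id\otimes\varphi)(V)\xi,\eta\ra|=|\varphi(\eta^*V\xi)|\leq\norm{\varphi}_{L^1(\g)}.
\]
For $V=(u^{\alpha})^*$, the matrix $(\id\otimes\varphi)(V)$ is $\widehat{\varphi}(\alpha)$. For $V=\overline{u}^{\alpha}$, it is the transpose of $Q_{\alpha}^{-1/2}\widehat{\varphi}(\alpha)Q_{\alpha}^{1/2}$, by \eqref{eq-conjugate}.
\end{proof}

Next we change coordinates. For a finite set $E\subseteq\Irr(\g)$ and $\zeta=(a,b)\in\Comp^2$, define the block diagonal matrices
\begin{equation}
\rho=\bigoplus_{\alpha\in E}d_{\alpha}Q_{\alpha},\qquad
T_{\zeta}(f)=\rho^{-\frac a2}\Bigl(\bigoplus_{\alpha\in E}\widehat{f}(\alpha)\Bigr)\rho^{\frac{1-b}{2}}.
\end{equation}
As $\rho^{is}$ is unitary for real $s$, the Schatten norms of $T_{\zeta}(f)$ do not depend on the imaginary part of $\zeta$. Given $1\leq p\leq2$ and $x\in\re$, put
\begin{equation}\label{eq-v}
\theta=\tfrac2p-1,\qquad v=\theta\cdot(x,1-x).
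\end{equation}
The exponents of $\rho$ in $T_v$ are $-(\frac1p-\frac12)x$ and $(\frac1p-\frac12)x+\frac1{p'}$. Hence the $\alpha$-block of $T_v(f)$ is $\mathcal{F}^{(x)}_p(f)(\alpha)\,(d_{\alpha}Q_{\alpha})^{1/p'}$, and \eqref{eq-lp} reads
\begin{equation}\label{eq-dictionary}
\norm{\mathcal{F}^{(x)}_p(f)}_{\ell^{p'}(\widehat{\g})}=\sup_E\norm{T_v(f)}_{p'}.
\end{equation}

We can now prove \cite[Theorems 3.5 and 3.6]{You25} together.

\begin{theorem}\label{thm-main}
Let $1\leq p\leq2$ and $f\in L^p(\g)$.
\begin{enumerate}
\item If $x\in\re$ and $K>0$ satisfy \eqref{eq-hyp}, then
\[
\norm{\mathcal{F}^{(x)}_p(f)}_{\ell^{p'}(\widehat{\g})}\leq K^{\frac2p-1}\norm{f}_{L^p(\g)}.
\]
\item For every $0\leq x\leq1$, we have
\[
\norm{\mathcal{F}^{(x)}_p(f)}_{\ell^{p'}(\widehat{\g})}\leq\norm{f}_{L^p(\g)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-Lp} and homogeneity, it suffices to bound the left-hand sides by $K^{\theta}$ and $1$, respectively, when $f=F(\frac1p)$ with $\norm{F}_{\mathcal{A}}\leq1$. In view of \eqref{eq-dictionary}, fix $E$ with $T_v(f)\neq0$, and choose $m_k,\xi_k,\eta_k$ as in \eqref{eq-SVD} for $A=T_v(f)$. For $\zeta=(a,b)\in\Comp^2$ with $0\leq\Real(a+b)\leq1$, define
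\begin{equation}
\Phi(\zeta)=\sum_k m_k^{z}\,\bigl\la T_{\zeta}(F(z))\,\xi_k,\eta_k\bigr\ra,\qquad\text{where } z=\frac{1+a+b}{2}.
\end{equation}
Then $\Phi(v)=\norm{T_v(f)}_{p'}$. For real points $w$ of the domain, let $M(w)=\sup_{y\in\re^2}|\Phi(w+iy)|$.

For two such points $w_0,w_1$ and $y\in\re^2$, the function $\lambda\mapsto\Phi((1-\lambda)w_0+\lambda w_1+iy)$ is bounded and continuous on $\overline{S}$. It is analytic on $S$, because there $z$ either is constant or stays in $S$. The three lines theorem gives
\begin{equation}\label{eq-convex}
M((1-t)w_0+tw_1)\leq M(w_0)^{1-t}M(w_1)^t,\qquad0\leq t\leq1.
\end{equation}

If $\Real\zeta=(0,0)$, then $\Real z=\frac12$. By the Cauchy-Schwarz inequality, the Plancherel identity and \eqref{eq-translate},
\begin{equation}\label{eq-two}
|\Phi(\zeta)|\leq\Bigl(\sum_km_k\Bigr)^{\frac12}\norm{T_{(0,0)}(F(z))}_2\leq\norm{F(z)}_{L^2(\g)}\leq1.
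\end{equation}
If $\Real\zeta=(x,1-x)$, then $\Real z=1$. Whenever \eqref{eq-hyp} holds, we get
\begin{equation}\label{eq-one}
|\Phi(\zeta)|\leq\Bigl(\sum_km_k\Bigr)\norm{T_{(x,1-x)}(F(z))}_{\infty}\leq K\norm{F(z)}_{L^1(\g)}\leq K.
\end{equation}

Since $v=(1-\theta)(0,0)+\theta(x,1-x)$, \eqref{eq-convex} and \eqref{eq-two} show that
\[
\norm{T_v(f)}_{p'}\leq M(v)\leq M(x,1-x)^{\theta}.
\]
In case (1), $M(x,1-x)\leq K$ by \eqref{eq-one}. In case (2), Lemma \ref{lem-vertices} and \eqref{eq-one}, used with $0$ and $1$ in place of $x$, give $M(0,1)\leq 1$ and $M(1,0)\leq1$. Hence $M(x,1-x)\leq1$ by \eqref{eq-convex}.
\end{proof}

\begin{remark}
Even Kosaki's description of $L^2(\g)$ can be avoided. It was used only for the bound $\norm{T_{(0,0)}(F(z))}_2\leq\norm{F}_{\mathcal{A}}$ on $\Real z=\frac12$, which has the following direct proof. By density \cite[Lemma 4.2.3]{BL76}, assume that $F$ is a finite sum of scalar analytic functions times elements of $L^{\infty}(\g)$. Since $|h(f^*g)|=|h(g^*f)|\leq\norm{f}_{L^{\infty}(\g)}\norm{g}_{L^1(\g)}$, the bounded analytic function $h(F(1-\overline{z})^*F(z))$ has modulus at most $\norm{F}_{\mathcal{A}}^2$ on $\partial S$, hence on $S$. On $\Real z=\frac12$ it equals $h(F(z)^*F(z))$, and Bessel's inequality for \eqref{eq-Schur} gives the bound.
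\end{remark}

\section{Optimality of the range $0\leq x\leq1$}\label{sec-optimality}

Suppose now that $\g$ is a compact matrix quantum group. Thus there is a finite dimensional unitary representation $u$ such that each $u^{\alpha}$ occurs in some $u^{\otimes k}$, and the least such $k\geq 0$ is the length $|\alpha|$. Put $B(N)=\sum_{|\alpha|\leq N}n_{\alpha}^2$. We need one more standard fact \cite[Section 1.4]{NT13}: the matrix $Q_{\beta}^{\otimes k}$ is unitarily equivalent to the direct sum of the $Q_{\alpha}$ over the irreducible summands $u^{\alpha}$ of $(u^{\beta})^{\otimes k}$, counted with multiplicity.

The proof below combines a test on matrix elements, which is used for free orthogonal quantum groups in \cite[Lemma 5.5]{You25}, with a choice of summands as in \cite{KS18}.

\begin{theorem}\label{thm-optimal}
Let $\g$ be a non-Kac compact matrix quantum group with $\liminf_{N}B(N)^{1/N}=1$. For $1\leq p<2$ and $x\in\re$, the following are equivalent.
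\begin{enumerate}
\item $0\leq x\leq1$.
\item $\mathcal{F}^{(x)}_p:L^p(\g)\to\ell^{p'}(\widehat{\g})$ is contractive.
\item $\mathcal{F}^{(x)}_p:L^p(\g)\to\ell^{p'}(\widehat{\g})$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, only (3) $\Rightarrow$ (1) remains. Let $K$ be the norm in (3), and let $\theta>0$ and $v$ be as in \eqref{eq-v}. For $f=(d_{\alpha}q_i)^{1/2}u^{\alpha}_{ij}$ and $E=\{\alpha\}$, Schur orthogonality gives
\begin{equation}\label{eq-test}
\norm{f}_{L^p(\g)}\leq\norm{f}_{L^2(\g)}=1,\qquad
T_v(f)=\left(d_{\alpha}^{-1}q_j^{-x}q_i^{x-1}\right)^{\frac{\theta}{2}}e_{ji},
\end{equation}
where $e_{ji}$ is a matrix unit. So $q_j^{-x}q_i^{x-1}\leq Cd_{\alpha}$ with $C=K^{2/\theta}$. Put $\delta=\max\{-x,x-1\}$, so that the two exponents are $\delta$ and $-1-\delta$. Assigning them to the largest and the smallest eigenvalue of $Q_{\alpha}$, respectively, we obtain
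\begin{equation}\label{eq-necessary}
\norm{Q_{\alpha}}^{\delta}\norm{Q_{\alpha}^{-1}}^{1+\delta}\leq Cd_{\alpha},\qquad\alpha\in\Irr(\g).
\end{equation}

Suppose that $x\notin[0,1]$, that is, $\delta>0$. From $d_{\alpha}=\Tr(Q_{\alpha}^{-1})=\Tr(Q_{\alpha})$ we have $d_{\alpha}\leq n_{\alpha}\norm{Q_{\alpha}^{-1}}$ and $\norm{Q_{\alpha}^{-1}}\geq1$. Thus $\norm{Q_{\alpha}}^{\delta}\leq Cn_{\alpha}$, and in particular
\begin{equation}\label{eq-growth}
\norm{Q_{\alpha}}^{\delta}\leq Cn_{\alpha}^2.
\end{equation}
As $\g$ is non-Kac, the same trace identity provides $\beta$ with $\norm{Q_{\beta}}>1$. Given $N$, let $k=\lfloor N/|\beta|\rfloor$. Some summand $u^{\alpha}$ of $(u^{\beta})^{\otimes k}$ has $\norm{Q_{\alpha}}=\norm{Q_{\beta}}^k$, and it satisfies $|\alpha|\leq N$. Then \eqref{eq-growth} gives $\norm{Q_{\beta}}^{\delta k}\leq CB(N)$. Therefore $\liminf_NB(N)^{1/N}\geq\norm{Q_{\beta}}^{\delta/|\beta|}>1$, a contradiction.
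\end{proof}

\begin{remark}
The statement of \cite[Theorem 5.2]{You25} lists two intermediate conditions, which the proof above bypasses. For completeness, we recover them by Youn's argument in our notation. For $f\in\Pol(\g)$, take $E=\{\alpha:\widehat{f}(\alpha)\neq0\}$ and $\nu=\bigoplus_{\alpha\in E}n_{\alpha}\mathrm{Id}_{n_{\alpha}}$. The conditions are:
\begin{enumerate}
\item[(4)] for some $K$ and all $f\in\Pol(\g)$, we have $\norm{f}_{L^{p'}(\g)}\leq K(\Tr\nu)^{\theta/2}\norm{\nu^{-\theta/2}T_{-v}(f)}_2$;
\item[(5)] for some $C$, \eqref{eq-necessary} holds with $Cn_{\alpha}$ in place of $C$.
\end{enumerate}
By duality \cite{Kos84,Wan17}, $\norm{f}_{L^{p'}(\g)}$ is the supremum of $|h(f^*g)|=|\Tr(T_{-v}(f)^*T_v(g))|$ over $g\in\Pol(\g)$ with $\norm{g}_{L^p(\g)}\leq1$. So (3) gives $\norm{f}_{L^{p'}(\g)}\leq K\norm{T_{-v}(f)}_p$, and (4) follows from H\"older's inequality with $\frac1p=\frac{\theta}{2}+\frac12$. Testing (4) on the elements $f$ in \eqref{eq-test}, for which $\norm{f}_{L^{p'}(\g)}\geq1$, gives $q_j^{-x}q_i^{x-1}\leq K^{2/\theta}n_{\alpha}d_{\alpha}$ and hence (5). These two implications hold for every compact quantum group. Finally, (5) still yields \eqref{eq-growth} when $\delta>0$, so it implies (1) under the hypotheses of Theorem \ref{thm-optimal}.
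\end{remark}

\end{document}
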